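\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Optimal odor separation by the birth and death of randomly wired neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have long suggested that random incorporation and activity-dependent
death of interneurons can teach the olfactory bulb to separate odors. We prove
this for a stochastic model with discrete cells, in which no synapse or gain is
ever modified. The circuit has $N$ output channels and $K$ inhibitory cells, and
one newborn cell in $R$ survives. Under explicit conditions on the parameters, a
population of order $N^2/(\varepsilon\log R)$ whitens every odor ensemble of
bounded condition number to accuracy $\varepsilon$, and recovers from any change
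of ensemble within one cell lifetime. No survival rule in this circuit does better
by more than a constant factor. At fixed accuracy, polynomially many births reduce
the population to order $N^2/\log N$, whereas every circuit with fixed wiring needs
order $N^2$ interneurons, even with freely adjustable gains.
\end{abstract}

\section{Introduction}

A neural circuit can learn by adjusting its elements or by choosing which elements
to keep. The adult olfactory bulb has the means to do the second. It receives a
steady stream of new inhibitory granule cells, many of which die, and their
survival depends on sensory activity \cite{PETREANU}. Selection is a crude tool,
since it can only accept or reject a cell whose connections were made by chance.
It is therefore natural to ask how accurate it can be, and at what cost in cells.

Cecchi, Petreanu, Alvarez-Buylla and Magnasco \cite{CECCHI} proposed that this
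turnover orthogonalizes odor responses. Each of their granule cells links two
output neurons, and the number of cells on a link follows the correlation across
it. Their evidence was a fixed-point argument and simulations with ten channels.
Wick et al.\ \cite{WICK} examined how decorrelating channels orthogonalizes
patterns. Chow, Wick and Riecke \cite{CHOW} simulated discrete granule cells with
several reciprocal contacts, and analyzed a small symmetric ensemble. Sakelaris and
Riecke \cite{SAKELARIS} added maturation and spine turnover. We know of no accuracy
guarantee for general ensembles in any of these models.

Sharper results exist for circuits with continuously adjustable elements. With
plastic synapses of either sign, $N$ interneurons can whiten $N$ channels, and the
averaged learning dynamics converge exponentially \cite{LIPSHUTZ}. With fixed
synapses, Duong et al.\ \cite{DUONG} showed that $N(N+1)/2$ interneurons suffice if
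their gains can take arbitrary real values. They asked how many are really needed,
and found reductions for structured inputs, using designed or learned wiring
\cite{DUONG,DUONG2}.

Here we analyze the birth and death process itself, with finitely many cells of
identical strength and non-negative random wiring. We prove that it stays stable,
learns every well-conditioned ensemble, and follows a changing environment. We also
determine the population it requires, up to a constant factor, as a function of the
number of channels, the accuracy and the survival fraction. This population can be
asymptotically smaller than that of any circuit with fixed wiring. All results are
analytical, and the proofs are given in Methods.

\section*{Model}

We keep the three ingredients of \cite{CECCHI}: births at a constant rate with
random connections, survival governed by activity, and a background of non-specific
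death. The circuit needs some change, because non-negative pairwise inhibition
cannot orthogonalize every ensemble. In \cite{CECCHI} the response to an input $x$
is $(I+G)^{-1}x$, where $G$ is symmetric and non-negative with zero diagonal. Take
three channels and the odors $e_1+e_2$, $e_2+e_3$ and $e_2$. If their responses
were orthogonal, $(I+G)^2$ would be a combination of their outer products with
positive coefficients. Its $(1,2)$ and $(2,3)$ entries would then be positive and
its $(1,3)$ entry zero. But $2G_{13}+G_{12}G_{23}=0$ forces $G_{13}=0$ and one of
$G_{12},G_{23}$ to vanish, and then the $(1,2)$ or the $(2,3)$ entry vanishes too.

We avoid this obstacle by measuring each output against the population mean, and we
let each granule cell contact many mitral (output) cells. A granule cell makes
$w_i\in\{0,1,2\}$ reciprocal synapses with mitral cell $i$. These numbers are drawn
independently at birth, with probabilities $1/6$, $2/3$, $1/6$, and never change.
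There are $K$ mature cells, with wiring vectors $w^{(b)}$. The response $y$ to an
odor $x\in\mathbb R^N$ satisfies
\begin{equation}\label{circuit}
y=x-Gy+\eta K\,y-z\one,\qquad \sum_i y_i=0,\qquad
G=3\eta\sum_{b}w^{(b)}w^{(b)\top}.
\end{equation}
Here $\eta>0$ is the common synaptic strength, and $z$ is a global feedback that
removes the mean activity. The fixed self-excitation $\eta K$ cancels the average
effect of unselected cells. It takes the place of the assumption $G_{ii}=0$ in
\cite{CECCHI}, and we show below that some such cancellation is necessary.

Let $H$ be the space of vectors with zero sum, $n=N-1$ its dimension, and $P$ the
projection onto it. From now on matrices act on $H$, and $I$ is the identity of
$H$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius
norm and $\langle\Phi,\Psi\rangle=\tr\Phi\Psi$. Put $u=\sqrt3\,(w-\one)$ and
$V=Puu^\top P-I$, so that $\EE V=0$ at birth. Eq.~\ref{circuit} becomes
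\begin{equation}\label{M}
y=M^{-1}Px,\qquad M=I+\eta\sum_b V_b .
\end{equation}
The response is a stable state of the linear rate dynamics when $M$ is positive
definite.

At step $t$ the environment is an ensemble of odors with second moment
$\Sigma_t=P\,\overline{xx^\top}P$, where the bar denotes the ensemble average. We
call it \emph{admissible} if $I\preceq\Sigma_t\preceq\kappa^2I$. The lower bound
fixes the unit of input, and $\kappa$ limits the conditioning. The error of the
circuit is
\[
E_t=\overline{yy^\top}-I=M_t^{-1}\Sigma_tM_t^{-1}-I .
\]
We measure it in operator norm, as in \cite{DUONG}, so that a small error means a
small error in every direction.

Initially the $K$ cells are independent and unselected. Each step then has three
stages.
\begin{enumerate}
\item A cohort of $R\ge2$ new cells arrives. They receive input but do not yet
inhibit. Each acquires the score
\begin{equation}\label{score}
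s(w)=3\big[\,\overline{(w\cdot y)^2}-|Pw|^2\big]=u^\top E_tu .
\end{equation}
\item One mature cell, chosen uniformly and independently of everything else, dies.
\item The newcomers compete for its place. Each wins with probability proportional
to $e^{\beta s(w)}$, and the losers die.
\end{enumerate}
The score is the mean squared input of the cell, minus a threshold set by its own
wiring. It is the signal that drives gain changes in \cite{DUONG,DUONG2}, used here
only once in the life of a cell. The survival fraction is $1/R$, and a mature cell
lives $K$ steps on average. We write $L=\log R$.

\section*{Results}

The main result is that this process learns and adapts with an error inversely
proportional to the number of cells.

\begin{theorem}\label{main}
For every $\kappa\ge1$ there are constants $A,\Theta,N_0$ with the following
property. Let $N\ge N_0$, $0<\varepsilon\le1$ and $L/\varepsilon^2\le N^{1/12}$,
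and take
\begin{equation}\label{param}
K\ge\Theta\,\frac{N^2}{\varepsilon L},\qquad
\eta=\frac AK\sqrt{\frac NL},\qquad
\beta=\frac6\varepsilon\sqrt{\frac LN}.
\end{equation}
Fix any sequence of admissible environments and any horizon $T$. With probability
at least $1-4(T+1)e^{-N}$, the following hold for all $t\le T$:
\begin{enumerate}
\item[(i)] the circuit is stable, with $\frac12I\preceq M_t\preceq2\kappa I$;
\item[(ii)] $\|E_t\|\le\varepsilon$, provided that $t\ge K$ and
$\|\Sigma_{s+1}-\Sigma_s\|\le1/K$ for $t-K\le s<t$.
\end{enumerate}
\end{theorem}

A small error means that odors are orthogonalized. Suppose the ensemble consists of
$n$ equally frequent odors. The matrix with columns $y^{(k)}/\sqrt n$ is square in a
basis of $H$, so its Gram matrix has the same spectrum as $I+E_t$. For
$\varepsilon<1$, \emph{every} pair of responses therefore has a cosine of magnitude
at most $\varepsilon/(1-\varepsilon)$.

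Smaller ensembles can be treated in the presence of receptor noise. Let
$\mathcal X$ have columns $Px^{(k)}/\sqrt Q$ for $Q$ odors, and let
$\Sigma=\mathcal X\mathcal X^\top+I$. The bound $\|E\|\le\varepsilon$ places
$M^{-2}$ between $(1-\varepsilon)\Sigma^{-1}$ and $(1+\varepsilon)\Sigma^{-1}$.
Also $\mathcal X^\top\Sigma^{-1}\mathcal X=I_Q-(I_Q+\mathcal X^\top\mathcal X)^{-1}$.
Hence the Gram matrix $\mathcal X^\top M^{-2}\mathcal X$ of the mean responses is
within $\varepsilon+1/(1+\rho)$ of $I_Q$, where the signal-to-noise ratio $\rho$ is
the least eigenvalue of $\mathcal X^\top\mathcal X$.

The theorem also describes adaptation. Part (ii) places no condition on the history
before the last $K$ steps. After an abrupt change of ensemble, full accuracy thus
returns within one mean lifetime, and it is never lost during a drift of order one
per lifetime. The guarantee lasts for a time exponential in $N$, however many
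ensembles have been learned before.

One might hope to save cells with a better rule of survival. Only a constant factor
can be saved.

\begin{theorem}\label{rule}
For every $\kappa>1$ there are $c,\varepsilon_0>0$ such that the following holds for
large $N$, $\varepsilon\le\varepsilon_0$ and $L\le\sqrt N$. Consider the process
above with any $\eta>0$. Let the survivor of each cohort be chosen by any rule,
which may use $\Sigma$ and the whole history. There is a constant admissible
environment for which the following is true. If, with probability at least $1/2$,
$M_t\succ0$ and $\|E_t\|\le\varepsilon$ throughout a given interval
$t_0\le t\le t_0+K$, then $K\ge cN^2/(\varepsilon L)$.
\end{theorem}

In the common range of Theorems~\ref{main} and \ref{rule}, the least population that
maintains accuracy $\varepsilon$ is therefore
\begin{equation}\label{law}
K\asymp\frac{N^2}{\varepsilon\,\log R},
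\end{equation}
with constants depending only on $\kappa$.

To compare with other mechanisms, we allow much more freedom. Let $W_1,\dots,W_B$ be
any pool of symmetric matrices, fixed or random, and independent of the odors. They
represent all the cells ever available. A \emph{$K$-cell circuit} is a positive
definite matrix $M=g_0I+\sum_ag_aW_a$ with at most $K\le B$ terms in the sum. The
terms and their real gains may be chosen with full knowledge of $\Sigma$.

\begin{theorem}\label{pool}
For every $\kappa>1$ there are $c,\varepsilon_0>0$ and, for large $N$, a probability
distribution on admissible environments with the following property. Suppose that,
with probability at least $1/2$, some $K$-cell circuit has error at most
$\varepsilon_0$. Then
\begin{enumerate}
\item[(a)] $K\log(eB/K)\ge cN^2$;
\item[(b)] $B\ge e^{cN}$, if all $W_a$ are positive semidefinite and all gains,
including $g_0$, are required to be non-negative.
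\end{enumerate}
\end{theorem}

Fixed wiring is the case $B=K$, and it needs $K\ge cN^2$ even for approximate
whitening. The pairwise cells of \cite{CECCHI} come in only $N(N-1)/2$ types, so
they too need order $N^2$ cells, however many are born. In contrast,
Theorem~\ref{main} with $R=N$ and fixed $\varepsilon$ uses $O(N^2/\log N)$ cells.
Part (a) shows that this is the best possible order for any scheme that selects from
polynomially many cells wired independently of the odors. Part (b) applies to the
sign-constrained circuit of \cite{DUONG}. It also explains the self-excitation in
Eq.~\ref{circuit}: reciprocal inhibition without any cancellation would require
exponentially many births.

\section*{Discussion}

We have shown that selection among randomly wired cells is enough to whiten changing
odor ensembles, and we have found its cost. Eq.~\ref{law} gives a quantitative role
to the early death of new neurons. Choosing one cell out of $R$ conveys up to
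$\log R$ nats, and the circuit must specify about $N^2/2$ numbers. Rejected cells
thus substitute for living ones, at a logarithmic rate of exchange. Within the
model, the order of the attainable error is halved either by doubling the population
or by squaring the survival fraction. The model also predicts that recovery from a
change of environment takes at most one lifetime of a mature granule cell, whatever
the accuracy.

Several of the ideas have precedents elsewhere. The product $K\log R$ is the rate of
a sparse regression code, in which one random vector is chosen from each of $K$
groups \cite{SPARC}. An error of order $1/K$, in place of the $1/\sqrt K$ of
independent sampling, is familiar from herding \cite{WELLING}, where each new sample
corrects the accumulated error. Theorem~\ref{pool}(b) is a simple relative of known
limits on polyhedral approximation of the semidefinite cone \cite{FAWZI}. The
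quantity $M^2-\Sigma$ was used to follow averaged synaptic dynamics in
\cite{LIPSHUTZ}. What we add is control in operator norm of the finite random
process, including deletions and nonlinear feedback, and the matching lower bounds.

The model remains idealized. Its wiring is dense, its self-excitation must be matched
to the population, and scores are exact ensemble averages, as in \cite{CECCHI}. The
probabilities $1/6,2/3,1/6$ were chosen to match the first five Gaussian moments. We
have not optimized the constants or the exponent $1/12$. The advantage over fixed
wiring is asymptotic and concerns approximate whitening, so we claim no numerical
saving at the size of a real bulb. Whether Eq.~\ref{law} extends to sparse wiring
with a growing number of contacts is open.

\subsection*{Methods}

Below, $c$ and $C$ are positive absolute constants that may change from line to line,
$C_\kappa$ may depend on $\kappa$, and $N$ is large. At birth, the entries of $u$ are
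symmetric, with $\EE u_i^2=1$, $\EE u_i^4=3$ and
$\EE e^{\lambda u_i}=\frac23+\frac13\cosh(\sqrt3\lambda)\le e^{\lambda^2/2}$. Thus
$\Pr(|v\cdot u|>x|v|)\le2e^{-x^2/2}$. We use the Hanson--Wright inequality
\cite{RV} in the form
\begin{equation}\label{HW}
\EE e^{\lambda\langle\Phi,V\rangle}\le e^{C\lambda^2\|\Phi\|_F^2}
\qquad\text{for symmetric $\Phi$ and }|\lambda|\,\|\Phi\|\le c .
\end{equation}

\subsubsection*{The surviving cell}

Set $r=N^{-9/20}$ and $\Lambda=N^{1/20}$. For a symmetric matrix $J$, let the
candidates have values $q_a=\langle J,V_a\rangle$ and winning probabilities
$p_a\propto e^{q_a}$. The model is the case $J=\beta E_t$. Let $V_*$ be the matrix of
the winner, and put $m(J)=\EE V_*$ and $\gamma(J)=1-\EE\sum_ap_a^2\in[0,1]$.

\begin{lemma}\label{winner}
If $\|J\|\le r$ and $L\le N^{1/12}$, then
\begin{enumerate}
\item[(a)] $\|m(J)-2\gamma(J)J\|\le\omega:=CN^{-23/40}$;
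\item[(b)] $\gamma(J)\ge c\min(1,\sqrt L/\|J\|_F)$;
\item[(c)] $\EE\exp[\lambda\,v^\top(V_*-m(J))v]\le e^{C\lambda^2}$ for unit $v\in H$
and $|\lambda|\le\Lambda^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relative to the law at birth, the winner has density $h(q)$, where
$q=u^\top Ju-\tr J$ and
\[
h(q)=R\;\EE_{q_2,\dots,q_R}\,\frac{e^q}{e^q+\sum_{a\ge2}e^{q_a}} .
\]
The fraction is a logistic function $p$ of $q$, with $p'=p(1-p)$. It follows that
$h\le R$, $\EE h=1$, $\EE h'=\gamma$, $|h^{(k)}|\le Ch$ for $k\le6$, and
$h(q+x)\le e^{|x|}h(q)$.

We use an approximate form of Stein's integration by parts. The identity
$\EE u_i\phi(u_i)=\EE\phi'(u_i)$ is exact for polynomials of degree at most four. Fix
a unit $v\in H$ and put $X=v\cdot u$ and $Y=Jv\cdot u$. Taylor's theorem in each
coordinate gives, for smooth $F$,
\begin{equation}\label{stein}
\big|\EE XF-\EE\,v\cdot\nabla F\big|\le C\sum_i|v_i|\;\EE\,{\sup}_i|\partial_i^5F| ,
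\end{equation}
where $\sup_i$ lets the $i$th coordinate range over $[-\sqrt3,\sqrt3]$. Note that
$v\cdot\nabla X=1$, $v\cdot\nabla Y=v^\top Jv$ and $v\cdot\nabla q=2Y$.

Consider the event that $|X|\le\Lambda$, $|Y|\le r\Lambda$ and
$|(Ju)_i|\le r\Lambda$ for all $i$. Its complement has probability at most
$2(N+2)e^{-\Lambda^2/2}$. Each integrand that we insert in Eq.~\ref{stein} is at most
$RN^C$, so the complement contributes $O(e^{-\Lambda^2/4})$ and can be ignored. On
the event, moving coordinate $i$ changes $X$ by $O(1)$, $Y$ by $O(r)$ and $q$ by
$O(r\Lambda)=o(1)$. Along this move $|\partial_iq|\le Cr\Lambda\le C\sqrt r$ and
$|\partial_i^2q|\le2r$, and higher derivatives of $q$ vanish. The chain rule gives
\[
{\sup}_i|\partial_i^kh^{(j)}(q)|\le Cr^{k/2}h(q)\qquad(k\le5,\ j\le1).
\]
We apply Eq.~\ref{stein} to $F=Xh$, $Yh'$ and $X^3h$, using Leibniz's rule,
$\sum|v_i|\le\sqrt N$ and $\sum|v_i||(Jv)_i|\le r$:
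\begin{align*}
\EE X^2h&=1+2\,\EE XYh'+O(\sqrt N\Lambda r^{5/2}+r^2),\\
\EE XYh'&=\gamma\,v^\top Jv+2\,\EE Y^2h''+O(\sqrt N\Lambda r^{7/2}+r^3),\\
\EE X^4h&=3\,\EE X^2h+2\,\EE X^3Yh'+O\big(\Lambda^3(\sqrt Nr^{5/2}+r)\big).
\end{align*}
Now $v^\top m(J)v=\EE X^2h-1$, $\EE Y^2h''=O(r^2\Lambda^2)$ and
$\sqrt N\Lambda r^{5/2}=N^{-23/40}$. The first two lines therefore prove (a).

Since $\EE X^3Yh'=O(r\Lambda^4)=o(1)$, the third line gives $\EE X^4h\le4$. The
variable in (c) is $\xi=X^2-\EE X^2h$, which is centered under the law of the winner.
Its exponential moment is at most $1+\lambda^2\EE[h\xi^2e^{|\lambda\xi|}]$. The part
of the last expectation with $|X|\le\Lambda$ is at most $4e^3$. The remainder is
$O(Re^{-\Lambda^2/4})=o(1)$, by $h\le R$ and the tail bound for $X$. This proves (c).

For (b), let $\bar q$ be the mean of the $q_a$. Convexity gives
$\sum e^{q_a}\ge Re^{\bar q}$. By independence and Eq.~\ref{HW},
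\[
\EE\sum_ap_a^2\le R^{-1}\EE e^{2q_1-2\bar q}\le R^{-1}e^{C\|J\|_F^2}.
\]
So there is $c_0>0$ such that $\gamma(J)\ge1-R^{-1/2}>1/4$ whenever
$\|J\|_F^2\le c_0L$. For larger $J$, put $s=\sqrt{c_0L}/\|J\|_F<1$. In any fixed
cohort, the average of the $q_a$ with weights $e^{sq_a}$ is non-decreasing in $s$,
because its derivative is a variance. Hence
$\langle J,m(J)\rangle\ge\langle J,m(sJ)\rangle$. Applying (a) to both sides,
\[
2\gamma(J)\|J\|_F^2\ge\tfrac12s\|J\|_F^2-2\sqrt N\,\omega\|J\|_F .
\]
This proves (b), since $\sqrt N\omega\to0$ and $L\ge\log2$.
\end{proof}

\begin{lemma}\label{sum}
Let $\zeta_j$ be symmetric matrix martingale differences that satisfy the bound of
Lemma~\ref{winner}(c) conditionally on the past. Let $a_j$ be deterministic, with
$|a_j|\le1$ and $\sum a_j^2\le\sigma^2$, where $\sigma^2\ge N\Lambda^4$. Then
$\|\sum a_j\zeta_j\|\le C\sigma\sqrt N$ with probability at least $1-e^{-N}$.
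\end{lemma}

\begin{proof}
Fix a unit $v$ and use Markov's inequality with $\lambda=\pm\sqrt N/\sigma$. This
gives $|\sum a_jv^\top\zeta_jv|\le x\sigma\sqrt N$, except with probability
$2e^{-(x-C)N}$. The sphere has a $1/4$-net of at most $9^N$ points, and the norm of a
symmetric matrix is at most twice the largest magnitude of its quadratic form on that
net. A union bound with a large constant $x$ finishes the proof.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}

Put $\delta=\varepsilon/6$ and $\tau=1/(\eta\beta)=K\delta/A$. We will use a small
number $\mu$ depending only on $\kappa$, then take $A$ large, then $\Theta$, and
finally $N_0$. By Eq.~\ref{param}, $K\ge\tau\ge N\Lambda^4$ and
$\tau\delta\to\infty$.

While (i) holds we have $\|E_t\|\le4\kappa^2$, so $J_t=\beta E_t$ has norm at most
$24\kappa^2N^{1/24-1/2}\le r$. From the first violation of (i) onward we set $J_t=0$.
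Lemma~\ref{winner} then applies at every step, and it suffices to prove the theorem
for this modified process.

\emph{Separating the noise.} Label cells by their step of birth, giving negative
labels to the initial cells, and let $d(t)$ be the cell that dies at step $t$. Write
$V_b=m_b+\zeta_b$, where $m_b=m(J_b)$, and $m_b=0$ for initial cells. Let $\bar m_t$
be the average of $m_b$ over the living cells, and define
\[
U_t=\eta\sum_{b\text{ alive}}\zeta_b,\qquad \chi_t=m_{d(t)}-\bar m_t,\qquad
Z_t=\eta\sum_{0\le s<t}(1-1/\tau)^{t-1-s}(\zeta_s-\zeta_{d(s)}-\chi_s).
\]

Think of the population as $K$ slots, one of which is emptied and refilled at each
step. Condition on the entire sequence of emptied slots, which is independent of the
cohorts and of the randomness used in selection. The $\zeta_b$, in order of birth,
are still martingale differences obeying Lemma~\ref{winner}(c). The sets of living
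cells and the distinct labels $d(s)$ are now deterministic. Lemma~\ref{sum} therefore
bounds $U_t$ with $\sigma^2=K$, and the first two sums in $Z_t$ with $\sigma^2=\tau$.

Without this conditioning, the $\chi_s$ are martingale differences of norm at most
$2(2r+\omega)\le1$. Hoeffding's lemma shows that Lemma~\ref{sum} applies to them as
well. Thus, with the probability stated in the theorem, for all $t\le T$,
\begin{equation}\label{noise}
\|U_t\|\le C\eta\sqrt{NK}\le\frac{CA}{\sqrt\Theta}\le\frac13,\qquad
\|Z_t\|\le C\eta\sqrt{N\tau}\le C\delta\sqrt{\frac A\Theta}\le\frac16 .
\end{equation}
The rest of the proof is deterministic on this event.

Set $\tilde M_t=M_t-Z_t$ and
$\tilde E_t=\tilde M_t^{-1}\Sigma_t\tilde M_t^{-1}-I$. Since
$M_t=I+\eta K\bar m_t+U_t$, the definitions give
\[
\tilde M_{t+1}-\tilde M_t=\eta m_t-(M_t-I-U_t)/K+Z_t/\tau .
\]
Suppose that, up to step $t$,
\begin{equation}\label{box}
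\tfrac23I\preceq\tilde M\preceq\tfrac32\kappa I .
\end{equation}
Then (i) holds up to step $t$, and
$\|E_t-\tilde E_t\|\le C_\kappa\|Z_t\|\le\delta$. Put $\alpha_t=2\gamma(J_t)/\tau$.
Lemma~\ref{winner}(b) and $\|J_t\|_F\le\beta\sqrt N\|E_t\|$ give, for an absolute
constant $c_1>0$,
\begin{equation}\label{step}
\frac{c_1\delta}{\tau\max(\delta,\|E_t\|)}\le\alpha_t\le\frac2\tau .
\end{equation}
By Lemma~\ref{winner}(a), $\|\eta m_t-\alpha_tE_t\|\le\eta\omega$. Moreover
$\eta\omega=(\delta/\tau)\,\omega\sqrt{N/L}$ and $1/K=\delta/(A\tau)$. Hence
\begin{equation}\label{flow}
\tilde M_{t+1}=\tilde M_t+\alpha_t\tilde E_t+\Xi_t,\qquad
\|\Xi_t\|\le\frac\delta\tau\Big(o(1)+C_\kappa\sqrt{\frac A\Theta}+\frac{C_\kappa}A\Big)
\le\frac{\mu\delta}\tau .
\end{equation}

\emph{Stability.} Eq.~\ref{box} holds at $t=0$, because $\tilde M_0=I+U_0$. Assume it
up to step $t$. Eq.~\ref{step} gives $\alpha_t\ge c_1\delta/(4\kappa^2\tau)$, so
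$\|\Xi_t\|\le\alpha_t/2$ for small $\mu$. By admissibility,
\[
f_1(\tilde M_t)\preceq\tilde M_t+\alpha_t\tilde E_t\preceq f_\kappa(\tilde M_t),
\qquad f_k(x)=x+\alpha_t(k^2/x^2-1).
\]
Both functions increase on $x\ge2/3$, since $\tau$ is large. We have
$f_1(\frac23)=\frac23+\frac54\alpha_t$ and
$f_\kappa(\frac32\kappa)=\frac32\kappa-\frac59\alpha_t$. Both margins exceed
$\|\Xi_t\|$, so Eq.~\ref{box} holds at step $t+1$. This proves (i).

\emph{Accuracy.} Let $D_t=\tilde M_t^2-\Sigma_t$, so that
$\tilde E_t=-\tilde M_t^{-1}D_t\tilde M_t^{-1}$ and
\begin{equation}\label{ED}
\|E_t\|\le\tfrac94\|D_t\|+\delta .
\end{equation}
Direct expansion, with the index $t$ omitted, gives
\[
(\tilde M+\alpha\tilde E)^2-\Sigma
=(I-\alpha\tilde M^{-1})D(I-\alpha\tilde M^{-1})+\alpha^2(\tilde E+\tilde E^2).
\]
Suppose $\|\Sigma_{t+1}-\Sigma_t\|\le1/K$. Both $1/K$ and $\tau^{-2}$ are at most
$\mu\delta/\tau$, so Eqs.~\ref{box} and \ref{flow} yield
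\[
\|D_{t+1}\|\le\Big(1-\frac{\alpha_t}{2\kappa}\Big)\|D_t\|+\frac{C_\kappa\mu\delta}\tau .
\]
If $\|D_t\|\ge\delta$, Eqs.~\ref{step} and \ref{ED} give
$\alpha_t\|D_t\|\ge c_1\delta/(4\tau)$. For small $\mu$, the norm then falls by at
least $c_1\delta/(16\kappa\tau)=c_1A/(16\kappa K)$. If $\|D_t\|<\delta$, then
$\|D_{t+1}\|\le2\delta$.

We always have $\|D_t\|\le9\kappa^2/4$. Take $A>36\kappa^3/c_1$. In any $K$
consecutive steps of slow drift, the norm must then drop below $\delta$, and it stays
at most $2\delta$ for the rest of those steps. Eq.~\ref{ED} now gives
$\|E_t\|\le6\delta=\varepsilon$, which is (ii). \qed

\subsubsection*{Proof of Theorem \ref{rule}}

In the last two proofs, $c$ and $C$ may depend on $\kappa$. Write $S=\Sigma^{1/2}$.
If $M\succ0$ has error at most $\varepsilon\le1/2$, then
$\Sigma/(1+\varepsilon)\preceq M^2\preceq\Sigma/(1-\varepsilon)$. The matrix square
root preserves this order, so
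\begin{equation}\label{close}
\|M-S\|\le\kappa\varepsilon .
\end{equation}

Choose $S$ with $\lfloor n/2\rfloor$ eigenvalues equal to $1$ and the others equal to
$\kappa$, and put $\Delta_t=M_t-S$. The matrix $M_t$ has an eigenvalue of multiplicity
at least $n-K$. For small $\varepsilon$, Eq.~\ref{close} and Weyl's inequality
therefore force $K\ge\lfloor n/2\rfloor$. For any fixed $\Phi\ne0$, Eq.~\ref{HW} with
$\lambda=\pm c\sqrt{L/N}/\|\Phi\|$ and Jensen's inequality give
\begin{equation}\label{max}
\EE\max_{a\le R}|\langle\Phi,V_a\rangle|\le C\|\Phi\|\sqrt{NL}.
\end{equation}

We first show that synapses cannot be too weak. Take $\Phi=S-(\tr S/n)I$. On the
event of success,
$\langle\Phi,M_{t_0}\rangle\ge\|\Phi\|_F^2-n\|\Phi\|\kappa\varepsilon\ge cN$. On the
other hand, $\langle\Phi,M_{t_0}\rangle=\eta\sum_b\langle\Phi,V_b\rangle$. Each term
is bounded by the maximum over its cohort, and the labels of the living cells are
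independent of the cohorts. Eq.~\ref{max} bounds the expected magnitude of the sum by
$C\eta K\sqrt{NL}$. Hence
\begin{equation}\label{weak}
\eta\ge c\sqrt{N/L}\,/K .
\end{equation}

Next we show that strong synapses create too much noise. Let $a=Pu$ belong to a
candidate and $b=Pu'$ to the dying cell. Except with probability $CRe^{-cN}$, all
candidates have $|a|^2\ge N/2$ and $|a\cdot b|\le\sqrt N|b|/4$. Whichever one is chosen,
\[
\|V_{\rm new}-V_{\rm dead}\|_F^2=|a|^4+|b|^4-2(a\cdot b)^2\ge N^2/5 .
\]
Given the past, $V_{\rm dead}$ has mean $(M_t-I)/(\eta K)$. While
$\|\Delta_t\|\le\kappa\varepsilon$, Eq.~\ref{max} shows that the expected increment of
$\|\Delta_t\|_F^2$ is at least
\[
c\eta^2N^2-C\eta\varepsilon\sqrt{NL}-C\varepsilon N/K
\;\ge\;c\eta^2N^2-C'\eta\varepsilon\sqrt{NL},
\]
where we used Eq.~\ref{weak}.

If the right side is less than $c\eta^2N^2/2$, then
$\eta\le C\varepsilon\sqrt L\,N^{-3/2}$, and Eq.~\ref{weak} gives the theorem.
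Otherwise, start at $t_0$ and stop when $\|\Delta_t\|>\kappa\varepsilon$ or
$t=t_0+K$. The expected number of steps is at least $K/2$. One step moves $\Delta_t$
by at most $6\eta N$ in Frobenius norm. Optional stopping therefore gives
\[
cK\eta^2N^2/4\le2\kappa^2\varepsilon^2N+72\eta^2N^2 .
\]
Since $K$ is large, $\eta^2\le C\varepsilon^2/(KN)$. With Eq.~\ref{weak} this gives
$K\ge cN^2/(\varepsilon^2L)$, which is stronger than required. \qed

\subsubsection*{Proof of Theorem \ref{pool}}

Let $\Gamma$ be a standard Gaussian vector in the space of symmetric matrices on $H$,
with the Frobenius inner product. This space has dimension $d=n(n+1)/2$. With
probability tending to one, $\|\Gamma\|\le2\sqrt n$, $\|\Gamma\|_F^2\ge0.49\,n^2$ and
$|\tr\Gamma|\le n$. Put
\[
S=\tfrac12(\kappa+1)I+\theta\,\Gamma/\sqrt n,\qquad\theta=(\kappa-1)/4 .
\]
Conditionally on these three bounds, $\Sigma=S^2$ is admissible, and this is the
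distribution we use. Under the unconditioned Gaussian law, the three bounds and
success occur together with probability at least $1/4$. By independence we may regard
the pool as fixed in the following estimates.

(a) If $K+1>d/2$ there is nothing to prove. Otherwise, Eq.~\ref{close} shows that
success places $\Gamma$ within Frobenius distance $n\kappa\varepsilon_0/\theta$ of the
span of $I$ and some $K$ members of the pool. There are at most $(eB/K)^K$ such spans.
For each one, the squared distance is a chi-squared variable with $k\ge n^2/4$ degrees
of freedom. Use $\Pr(\chi_k^2\le x)\le e^{\lambda x}(1+2\lambda)^{-k/2}$ with
$1+2\lambda=e^4$. For small $\varepsilon_0$, the probability for each span is at most
$e^{-n^2/4}$. Thus $(eB/K)^Ke^{-n^2/4}\ge1/4$, which proves (a).

(b) For $W\succeq0$, the variable $\langle\Gamma,W\rangle$ is a centered Gaussian with
standard deviation $\|W\|_F\le\tr W$. Except with probability $(B+1)e^{-cn}$, we
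therefore have $\langle\Gamma,W\rangle\le\theta\sqrt n\,\tr W/(16\kappa)$ for $W=I$
and for every member of the pool. Non-negative combinations inherit this inequality. A
successful $M$ has $\tr M\le2\kappa n$, so it would satisfy
$\langle\Gamma,M\rangle\le\theta n^{3/2}/8$. But Eq.~\ref{close} gives
\[
\langle\Gamma,M\rangle\ge\langle\Gamma,S\rangle-n\|\Gamma\|\kappa\varepsilon_0
\ge(0.49\,\theta-2\kappa\varepsilon_0-o(1))\,n^{3/2}>\theta n^{3/2}/8 .
\]
Success is thus confined to the exceptional event, and $(B+1)e^{-cn}\ge1/4$. \qed

\end{document}
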